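\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Potential isotriviality via cocycles and bounded solutions]
{Potential isotriviality of isocrystals via cocycles and bounded solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langer and Zhang proved that, for an isocrystal on a proper geometrically
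unibranch variety, finite geometric monodromy is equivalent to geometric
triviality on a finite \'etale cover, and also to geometric triviality on a
proper cover.  We give a short proof.  The finite \'etale cover is read off
from a descent cocycle, whose values form a finite group.  The theorem of
Lazda and P\'al used in the original proof is replaced by a local argument
on one residue disc.  As a by-product, the variety need not be proper.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an isocrystal, without Frobenius structure, on a geometrically
unibranch variety $X$ in positive characteristic.  For proper $X$, Langer
and Zhang \cite{LZ26b} characterized finiteness of the geometric monodromy
of $E$ in terms of trivializing covers.  We derive their theorem from two
short arguments, both over an algebraically closed field.

The first is Proposition~\ref{prop:cocycle}.  A trivialization of $E$ on a
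proper or \'etale cover $Y\to X$ gives a locally constant matrix-valued
cocycle on $Y\times_XY$.  For a suitable choice of cover and
trivialization, its finitely many values are closed under multiplication.
They form a finite group $G$, and the cocycle itself defines a $G$-torsor
that trivializes $E$.  The second is Proposition~\ref{prop:local}.  If $X$
is smooth and the monodromy is finite, the solutions of $E$ on a residue
disc satisfy monic equations with bounded coefficients.  They are therefore
bounded, and a bounded algebraic function is defined on an \'etale
neighbourhood.  Together with an alteration, the two propositions give the
theorem.

\begin{samepage}
\begin{thmI}[{\cite[Thm.~1]{LZ26b}}]\label{main}
Suppose that $k$ is a perfect field of characteristic $p>0$ and that the
$k$-variety $X$ is proper, geometrically connected and geometrically
unibranch.  For a convergent or overconvergent isocrystal $E$ on $X/K$,
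each of the following implies the others:
\begin{enumerate}
\item $E$ has finite geometric monodromy group;
\item $E_{\overline k}$ becomes trivial on a finite \'etale cover of
      $X_{\overline k}$;
\item $v^*E$ is geometrically trivial for some finite \'etale surjection
      $v\colon Y\to X$;
\item $f^*E$ is geometrically trivial for some proper surjection
      $f\colon Y\to X$.
\end{enumerate}
\end{thmI}
\end{samepage}

In \cite{LZ26b}, a proper cover is turned into an \'etale one by
normalizing, removing inseparability, taking a Galois closure, computing
inertia groups and descending along a ramified quotient.  None of these
steps is needed in Proposition~\ref{prop:cocycle}.  The implication
$(1)\Rightarrow(2)$ rests there on the smooth projective case, due to
Lazda--P\'al \cite[Thm.~13.4]{LP21}, whose proof goes through a homotopy
exact sequence and a Lefschetz theorem for isocrystals.  We use none of
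these results.  Descent of isocrystals and de Jong's alterations are common
to both proofs.  Our additional inputs are classical: descent of finite
\'etale covers, Chevalley's openness criterion, and excellence of rings of
restricted power series.  They are stated in Section~\ref{sec:conventions}.

Because Proposition~\ref{prop:local} is local, properness of $X$ can be
dropped from the theorem (Corollary~\ref{cor:nonproper}).  This answers the
finite-\'etale realization question left open in \cite[Rmk.~3.3]{LZ26b},
where it is traced to \cite[Rmk.~7.26]{Pal22}.

Several ideas below come from earlier work.  From \cite{LZ26b} we take the
use of an alteration, the testing of descent conditions by faithfulness of
pullback, and the routine step $(2)\Rightarrow(3)$.  Stein factorization
and universal openness were used to control the components of $Y\times_XY$
in \cite[proof of Prop.~2.1]{LZ26a}, in order to extend subisocrystals.
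The \'etale case of Proposition~\ref{prop:cocycle} is a form of the
classical isotriviality of locally constant objects on unibranch schemes
\cite[Exp.~X, \S5]{SGA3}.  Proposition~\ref{prop:local} uses the torsor of
solutions from Picard--Vessiot theory, and the standard argument that
algebraic elements of a completion lie in the henselization
(cf.~\cite[\S44]{Nag62}).  In the presence of a Frobenius structure, the
link between finite monodromy and \'etale covers goes back to Crew
\cite[Prop.~4.4]{Cre92}.

Example~\ref{ex:node} locates the step that fails on a nodal curve.

\section{Conventions and standard facts}
\label{sec:conventions}

The setting is that of \cite{LZ26b}.  The perfect field $k$ is the residue
field of a complete discrete valuation ring $V$, with uniformizer $\pi$ and
fraction field $K$ of characteristic zero.  Varieties are separated
$k$-schemes of finite type, possibly reducible or nonreduced, and covers
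are surjective.  The symbol $\mathscr C(X)$ stands for either the
convergent or the overconvergent isocrystals on $X/K$.  The two categories
agree when $X$ is proper \cite[\S2.3]{Ber96}.  An object is \emph{trivial}
if it is a direct sum of copies of the unit $\one$.

A bar denotes base change to $\overline k$ and to the completed maximal
unramified extension $V_{\overline k}$ of $V$.  We call $E$
\emph{geometrically trivial} if $\overline E$ is trivial on each connected
component of $\overline X$.  The \emph{geometric monodromy group} of $E$ is
the monodromy group of $\overline E$, as defined in (A).  In (A)--(D), the
field $k$ is algebraically closed.

\smallskip
\noindent\textbf{(A) Monodromy.}
Pullback of isocrystals is an exact tensor functor.  For $X$ connected and
$x\in X(k)$, the category $\mathscr C(X)$ is neutral Tannakian over $K$,
with fibre functor $\omega_x\colon E\mapsto E_x$; see \cite[\S2.3]{Ber96}
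and \cite[\S1]{Cre92}.  Hence, on any variety, a morphism of isocrystals is
determined by its fibres at $k$-points, and an automorphism of
$\one^{\oplus n}$ is a locally constant function with values in $\GL_n(K)$.

The \emph{monodromy group} of $E$ is the group of tensor automorphisms of
$\omega_x$ on the Tannakian subcategory $\langle E\rangle^\otimes$
generated by $E$.  Equivalently, it is the image in $\GL(E_x)$ of the
Tannaka group of $\mathscr C(X)$.  Its finiteness does not depend on $x$
and is preserved by pullback to a connected variety.  If $\eta$ is a fibre
functor on $\langle E\rangle^\otimes$ over a $K$-algebra $\Lambda$, then
the tensor isomorphisms $\omega_x\otimes\Lambda\to\eta$ are represented by
a torsor over $\Spec\Lambda$ under the monodromy group
\cite[Thm.~3.2]{DM82}.

\smallskip
\noindent\textbf{(B) Descent.}
Proper covers and \'etale covers are of effective descent for finite
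\'etale schemes \cite[Exp.~IX, 4.1 and 4.12]{SGA1} and for $\mathscr C$.
For isocrystals, the proper case is \cite[Thm.~4.6]{Ogu84} and
\cite[Thm.~5.1]{Laz22}.  The \'etale case follows from it and Zariski
gluing, as explained in the introduction of \cite{Laz22}.

\smallskip
\noindent\textbf{(C) Unibranch varieties.}
A connected geometrically unibranch variety $X$ is irreducible, and every
variety \'etale over $X$ is geometrically unibranch.  A finite surjection
from an irreducible variety onto $X$ is universally open
\cite[Tag~0F32]{Stacks}.

\smallskip
\noindent\textbf{(D) Lifts.}
A smooth connected affine variety $X$ has a \emph{lift}, that is, a
$\pi$-adically complete flat $V$-algebra $R$ with $X=\Spec R/\pi R$.  Any
lift is a regular noetherian domain.  It is a quotient of some
$V\langle T_1,\dots,T_m\rangle$, and is therefore excellent
\cite[Thm.~9]{Val76}.  Put $R_K=R[1/p]$.  Realization on $\Spf R$ is a
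fully faithful exact tensor functor $N\mapsto N(R)$ from convergent
isocrystals on $X$ to finite projective $R_K$-modules with integrable
connection.  It commutes with pullback along maps of lifts
\cite[\S\S2.2--2.3]{Ber96}.

\section{Proper and \'etale trivializations}
\label{sec:trivializations}

One argument handles both kinds of cover and both kinds of isocrystal.

\begin{prop}[The values of the cocycle form a group]
\label{prop:cocycle}
Let $k$ be algebraically closed, $X$ a connected geometrically unibranch
variety, and $E\in\mathscr C(X)$ of rank $n$.  Suppose that $f^*E$ is
trivial for a surjection of varieties $f\colon Y\to X$ that is proper or
\'etale.  Then there are a finite subgroup $G\subset\GL_n(K)$ and a finite
\'etale $G$-torsor $Z\to X$ trivializing $E$.  The monodromy group of $E$
is a subgroup of $G$.
\end{prop}

\begin{proof}
If $f$ is proper, replace $Y$ by an irreducible component that maps onto
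$X$.  By (C), in both cases the connected components $Y_1,\dots,Y_r$ of $Y$
are now irreducible, with dense open images in $X$.  Choose points
$y_i\in Y_i(k)$ over a common point $x$.  Choose a trivialization
$\theta\colon\one^{\oplus n}\to f^*E$, and multiply it by a constant matrix
on each $Y_i$ so that the maps $\theta_{y_i}\colon K^n\to E_x$ all
coincide.  By (A), the descent datum of $f^*E$ becomes a locally constant
function
\[
   c\colon Y\times_XY\longrightarrow\GL_n(K),\qquad
   c(y,y')=\theta_y^{-1}\theta_{y'}\quad\text{on $k$-points}.
\]
It satisfies $c(y,y')\,c(y',y'')=c(y,y'')$.

\emph{Every connected component $C$ of $Y\times_XY$ has open image under
both projections.}  This is clear if $f$ is \'etale.  If $f$ is proper,
its Stein factorization $Y\to S\to X$ factors $\pr_1$ as
\[
   Y\times_XY\longrightarrow Y\times_XS\longrightarrow Y.
\]
The first map is a closed surjection with connected fibres, so it sends the
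open and closed set $C$ to an open set.  The second is open by (C), because
$S$ is irreducible.  The case of $\pr_2$ is symmetric.

Let $G_{ij}$ be the finite set of values of $c$ on $Y_i\times_XY_j$.
Suppose that $a\in G_{ij}$ and $b\in G_{jl}$ are taken on components
$C\subset Y_i\times_XY_j$ and $C'\subset Y_j\times_XY_l$.  The nonempty
open subsets $\pr_2(C)$ and $\pr_1(C')$ of $Y_j$ meet.  So there are
$k$-points $(y,y')\in C$ and $(y',y'')\in C'$, and $ab=c(y,y'')$.  Thus
\begin{equation}\label{eq:product}
   G_{ij}\,G_{jl}\subset G_{il}.
\end{equation}
Each $G_{ij}$ contains $c(y_i,y_j)=1$.  By \eqref{eq:product}, these sets
are therefore all equal to one set $G$, which is closed under
multiplication.  Being finite, $G$ is a subgroup of $\GL_n(K)$.

Left multiplication by $c$ is now a descent datum on the trivial torsor
$Y\times G$.  By (B), it comes from a finite \'etale $G$-torsor $Z\to X$.
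The projection $Y\times G=Y\times_XZ\to Z$ is a base change of $f$.  If it
identifies two $k$-points $(y,g)$ and $(y',g')$, then $g=c(y,y')g'$, that
is,
\[
   \theta_y\,g=\theta_{y'}\,g'.
\]
Hence the trivialization of $E$ on $Y\times G$ given by $\theta g$ on
$Y\times\{g\}$ satisfies the descent condition over $Z$ at all $k$-points.
By (A) and (B), it descends to a trivialization on $Z$.

In the same way, $c$ is a descent datum on $\one_Y\otimes_KW$ for each
representation $W$ of $G$.  This defines a tensor functor
$\operatorname{Rep}_K(G)\to\mathscr C(X)$ that sends $K^n$ to $E$.
Evaluation at $y_1$ identifies its composite with $\omega_x$ with the
forgetful functor.  So the Tannaka group of $\mathscr C(X)$ acts on $E_x$
through $G$ \cite[Cor.~2.9]{DM82}.
\end{proof}

\section{Bounded solutions and finite geometric monodromy}
\label{sec:monodromy}

It remains to produce some trivializing cover from finite monodromy.  On a
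smooth variety this can be done one point at a time.

\begin{prop}[\'Etale local triviality]
\label{prop:local}
Let $k$ be algebraically closed and $X$ a smooth connected variety.  A
convergent isocrystal $E$ on $X$ with finite monodromy group is trivialized
by an \'etale surjection of varieties $Y\to X$.
\end{prop}

\begin{proof}
By quasi-compactness, it suffices to trivialize $E$ on an \'etale
neighbourhood of a given $x\in X(k)$.  We may assume that $X$ is affine,
with a lift $R$.  Consider the domains
\[
   R\subset A=V[[t_1,\dots,t_d]]\subset\mathcal O,
\]
where $A$ is the completed local ring of $R$ at $x$, and
$\mathcal O\subset K[[t_1,\dots,t_d]]$ is the ring of analytic functions on
the residue disc $\{|t_i|<1\}$ of $x$.  The restriction of a convergent
isocrystal $N$ to this disc is a realization of $x^*N$, which is the
constant isocrystal with value $N_x$.  This gives horizontal isomorphisms
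\[
   \tau_N\colon N_x\otimes_K\mathcal O\xrightarrow{\ \sim\ }
               N(R)\otimes_{R_K}\mathcal O,
\]
natural in $N$ and compatible with tensor products.

\emph{The solutions are integral, hence bounded.}  For $N$ in
$\langle E\rangle^\otimes$, the $\tau_N$ form an $\mathcal O$-point of the
torsor that (A) attaches to the fibre functor $N\mapsto N(R)$.  Since the
monodromy group is finite, this torsor is finite over $R_K$.  So the
isomorphism $\tau_E$ is defined over a finite $R_K$-subalgebra
$B\subset\mathcal O$.  Each $b\in B$ satisfies an equation
$b^m+a_1b^{m-1}+\dots+a_m=0$ with $a_i\in R_K$, whence
$|b|\le\max_i|a_i|^{1/i}$ at every point of the disc.  Thus $b$ is bounded.
By Cauchy's inequalities so are its Taylor coefficients, which means that
$B\subset A[1/p]$.

\emph{They are defined on an \'etale neighbourhood.}  Let $S$ be the
integral closure of $R$ in $\operatorname{Frac}B$.  It is finite over the
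excellent ring $R$, and $B\subset S[1/p]$.  Since $A$ is normal,
$S\subset A$.  Let $\mathfrak q\subset S$ be the contraction of the maximal
ideal of $A$.  The local ring $S_{\mathfrak q}$ is excellent and normal, so
its completion $\widehat S_{\mathfrak q}$ is a normal domain
\cite[7.8.3]{EGA}.  Its dimension is at most $\dim A$, because $S$ is
finite over $R$.  The inclusions $R\subset S\subset A$ induce maps
\[
   A\longrightarrow\widehat S_{\mathfrak q}\longrightarrow A
\]
whose composite is the identity.  The second map is thus surjective, and
its kernel is zero for dimension reasons.  Both maps are therefore
isomorphisms, so $R\to S$ is \'etale at $\mathfrak q$ \cite[17.6.3]{EGA}.

Choose $h\in S\smallsetminus\mathfrak q$ such that $S[1/h]$ is \'etale over
$R$ and $U=\Spec\bigl(S[1/h]/(\pi)\bigr)$ is connected.  Then $U$ is an
\'etale neighbourhood of $x$, and the $\pi$-adic completion $R'$ of
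$S[1/h]$ is a lift of $U$.  Its completed local ring at $\mathfrak q$ is
$A$, so $B\subset R'_K\subset\mathcal O$.  Hence $\tau_E$ is an isomorphism
defined over $R'_K$.  It is horizontal there, because it is so over the
larger ring $\mathcal O$.  By (D), $E|_U$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All varieties in the statement are proper, so we may regard $E$ as a
convergent isocrystal.

$(1)\Rightarrow(2)$.  By \cite[Thm.~4.1]{dJ96}, applied to the integral
variety $\overline X_{\mathrm{red}}$, there is a proper surjection
$X'\to\overline X$ with $X'$ smooth and connected.  The pullback of
$\overline E$ to $X'$ has finite monodromy.  By
Proposition~\ref{prop:local} and the \'etale case of
Proposition~\ref{prop:cocycle}, it is trivial on a finite \'etale cover
$Z'\to X'$.  Now apply the proper case of Proposition~\ref{prop:cocycle} to
$Z'\to\overline X$.

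$(2)\Rightarrow(3)$.  Write the given cover as
$Z=Y\otimes_{k'}\overline k$, with $k'\subset\overline k$ finite over $k$
and $Y\to X_{k'}$ a finite \'etale cover.  As $k'/k$ is separable,
$v\colon Y\to X$ is a finite \'etale cover.  The scheme
$Y\otimes_k\overline k$ is the disjoint union of the schemes
$Z_\sigma=Y\otimes_{k',\sigma}\overline k$, where $\sigma$ runs over the
$k$-embeddings $k'\to\overline k$.  Each $\sigma$ extends to an
automorphism of $\overline k$, which lifts to a $V$-automorphism of
$V_{\overline k}$.  Base change along it takes the pullback of $E$ to $Z$
to the pullback of $E$ to $Z_\sigma$.  The latter is therefore trivial too.

$(3)\Rightarrow(4)$.  Finite morphisms are proper.

$(4)\Rightarrow(1)$.  Apply Proposition~\ref{prop:cocycle} to
$\overline Y\to\overline X$.
\end{proof}

The proof is complete.  One more classical result, on weak completions,
extends it to open varieties.

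\begin{cor}[Nonproper varieties]
\label{cor:nonproper}
Theorem~\ref{main} holds, for both convergent and overconvergent
isocrystals, without the assumption that $X$ is proper.
\end{cor}

\begin{proof}
Properness of $X$ served only to make $E$ convergent, and this was needed
only in Proposition~\ref{prop:local}.  So it suffices to prove that
proposition for an overconvergent $E$.  Passage to the underlying
convergent isocrystal, $N\mapsto\widehat N$, is an exact tensor functor
that preserves fibres, so $\widehat E$ has finite monodromy.  By the
convergent case, we may assume that $X$ is smooth, connected and affine and
that $\widehat E$ is trivial.  We show that $E$ is then trivial.

Let $R^\dagger\subset R$ be the weak completion and the $\pi$-adic
completion of a smooth $V$-algebra with special fibre $X$.  There is a
fully faithful exact tensor functor $N\mapsto N(R^\dagger)$ from
overconvergent isocrystals to finite projective $R^\dagger_K$-modules with
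integrable connection, and $\widehat N(R)=N(R^\dagger)\otimes R_K$
\cite[\S2.5]{Ber96}.  By Bosch's approximation theorem (\cite{Bos81}; see
\cite[\S2.4]{vdP86}), a solution in $R$ of polynomial equations over
$R^\dagger$ is a $\pi$-adic limit of solutions in $R^\dagger$.  A nonzero
polynomial has only finitely many roots in the domain $R$, so every element
of $R$ algebraic over $R^\dagger$ lies in $R^\dagger$.  In particular,
$R^\dagger_K$ is integrally closed in $R_K$.

Fix $x\in X(k)$.  For $N\in\langle E\rangle^\otimes$, the object
$\widehat N$ is trivial.  So there is a unique horizontal isomorphism
\[
   N_x\otimes_KR_K\xrightarrow{\ \sim\ }
   N(R^\dagger)\otimes_{R^\dagger_K}R_K
\]
that is the identity at $x$.  These isomorphisms form an $R_K$-point of the
torsor that (A) attaches to $N\mapsto N(R^\dagger)$.  This torsor is finite
over $R^\dagger_K$, so the point is defined over $R^\dagger_K$.  Thus
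$E(R^\dagger)$ has a horizontal basis, and $E$ is trivial.
\end{proof}

\begin{ex}[Where the unibranch hypothesis enters]
\label{ex:node}
Let $k$ be algebraically closed, and let $X$ be obtained from
$Y=\mathbb P^1_k$ by gluing $0$ to $1$.  Then $Y\times_XY$ consists of the
diagonal and the isolated points $(0,1)$ and $(1,0)$, whose images in $Y$
are not open.  The rank-one counterexample of \cite[Ex.~3.6]{LZ26b} is
defined by the cocycle with values $1$, $\lambda$, $\lambda^{-1}$ on these
three components, where $\lambda\in K^\times$ has infinite order.  The
descent theorems (B) hold for this cover.  What fails is
\eqref{eq:product}, since $\lambda^2$ is not a value.
\end{ex}

\section*{Declaration on the use of generative AI}

This note, including its proofs, was written by an AI system (Claude,
Anthropic).

\begin{thebibliography}{Stacks}

\bibitem[Ber96]{Ber96}
P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports
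propres. Premi\`ere partie}, Pr\'epublication IRMAR 96-03, Universit\'e de
Rennes~1, 1996.

\bibitem[Bos81]{Bos81}
S.~Bosch, \emph{A rigid analytic version of M.~Artin's theorem on analytic
equations}, Math. Ann. \textbf{255} (1981), 395--404.

\bibitem[Cre92]{Cre92}
R.~Crew, \emph{$F$-isocrystals and their monodromy groups}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{25} (1992), 429--464.

\bibitem[dJ96]{dJ96}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ.
Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[DM82]{DM82}
P.~Deligne and J.~S. Milne, \emph{Tannakian categories}, in: Hodge cycles,
motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982,
101--228.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, parts 2 and 4, Publ. Math. IH\'ES \textbf{24} (1965) and
\textbf{32} (1967).

\bibitem[Laz22]{Laz22}
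C.~Lazda, \emph{A note on effective descent for overconvergent
isocrystals}, J. Number Theory \textbf{237} (2022), 395--410.

\bibitem[LP21]{LP21}
C.~Lazda and A.~P\'al, \emph{A homotopy exact sequence for overconvergent
isocrystals}, Forum Math. Sigma \textbf{9} (2021); arXiv:1704.07574.
Theorem numbering as quoted in \cite{LZ26b}.

\bibitem[LZ26a]{LZ26a}
A.~Langer and L.~Zhang, \emph{Isocrystals on unibranch varieties and open
immersions}, arXiv:2608.26393, 2026.

\bibitem[LZ26b]{LZ26b}
A.~Langer and L.~Zhang, \emph{Potential isotriviality of isocrystals and
proper covers}, arXiv:2609.39815, 2026.

\bibitem[Nag62]{Nag62}
M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[Ogu84]{Ogu84}
A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II: Convergent
isocrystals}, Duke Math. J. \textbf{51} (1984), 765--850.

\bibitem[P\'al22]{Pal22}
A.~P\'al, \emph{The $p$-adic monodromy group of abelian varieties over
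global function fields of characteristic $p$}, Doc. Math. \textbf{27}
(2022); arXiv:1512.03587.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture
Notes in Math. 152, Springer, 1970.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Val76]{Val76}
P.~Valabrega, \emph{A few theorems on completion of excellent rings},
Nagoya Math. J. \textbf{61} (1976), 127--133.

\bibitem[vdP86]{vdP86}
M.~van der Put, \emph{The cohomology of Monsky and Washnitzer}, M\'em. Soc.
Math. France (N.S.) \textbf{23} (1986), 33--59.

\end{thebibliography}
\end{document}
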